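\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}
\begin{document}
\title{Onset laws for the duration of grand minima in a buoyancy--driven
stochastic dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covas and Ossendrijver inferred from simulations of a 2D mean--field dynamo
that grand minima have exponentially distributed durations, whose mean
$\langle\tau\rangle$ diverges as a power of $\epsilon=C-C^*$, where $C$ is the
strength of the $\alpha$ fluctuations. We derive the onset law from the
nonlinear dynamo equation with bounded random eddies. If the eddies are renewed
at fixed intervals, a controllability condition implies
$\langle\tau\rangle\ge\exp(c\ln^2\epsilon)$, with or without chaos, which
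excludes every power law. If the weak--field state has fading memory and meets
the buoyancy threshold in a regular way, we prove the exponential distribution
and find the leading term of $\ln\langle\tau\rangle$, with its constant. This is
done for fixed lifetimes and for every lifetime distribution with a positive
nondecreasing hazard rate. A power law occurs exactly when that rate is bounded,
and we give its exponent in closed form. The hypotheses are verified for classes
of forced and of purely multiplicative dynamos.
\end{abstract}
\maketitle

The sunspot cycle is interrupted from time to time by grand minima, of which the
Maunder minimum is the best documented. Radiocarbon data show 27 such episodes
in about eleven thousand years \cite{usoskin}. This sample is too small to fix
their statistics, so their interpretation depends on dynamo models.

In the buoyancy--driven models of \cite{schmitt,oss}, the main $\alpha$ effect
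works only above a threshold field, and recovery from a minimum needs a random
supply of flux from the convection zone. Covas and Ossendrijver \cite{co} varied
the strength $C$ of the $\alpha$ fluctuations in such a model. They found
exponentially distributed durations and fitted
\begin{equation}
\langle\tau\rangle\propto(C-C^*)^{-\gamma},\qquad\gamma=2.19\pm0.04 .
\label{fit}
\end{equation}
They identified (\ref{fit}) with the law for a deterministic crisis \cite{gory}
and inferred an attractor dimension from $\gamma$, but could not calculate
$\gamma$. The durations of minima have since been studied numerically in other
dynamos \cite{later}.

The general theory of bounded noise gives partial answers. The critical
amplitude is a reachability threshold \cite{yu}, and a power law above it was
proposed in \cite{rgm}. Zmarrou and Homburg \cite{zh} proved that the escape
time exceeds every power, without a rate, for diffeomorphisms with as many noise
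variables as dimensions. The closest work is that of Olmi and Politi \cite{op}.
They derived a one--sided bound of the form $\exp(c\ln^2\epsilon)$ for a scalar
linear map and fitted this form to other systems. They left open the general
value of $c$ and the role of correlations. Related results on stationary
distributions concern geometrically weighted sums \cite{dll}, one--dimensional
maps \cite{tey}, and Poissonian or heavy--tailed renewal forcing \cite{renewal}.

Here we prove two theorems for the dynamo equation, whose phase space is
infinite--dimensional and whose noise may be multiplicative. The first
establishes the $\exp(c\ln^2\epsilon)$ bound for attractor widening, with
finitely many noise variables. The second gives the limiting distribution of the
time needed to regain the buoyancy threshold, and matching upper and lower
asymptotics for the logarithm of its mean. The power law and the log--squared
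law turn out to be the two ends of a continuous family, selected by the
lifetimes of the eddies.

\section{Dynamo model}

The axisymmetric mean field, in units of the buoyancy threshold, obeys
\begin{equation}
\partial_t\bm B=\nabla\times(\bm u\times\bm B+\alpha\bm B+\bm{\mathcal E}
-\beta\nabla\times\bm B)
\label{ind}
\end{equation}
in a spherical shell containing an overshoot layer and a convection zone. The
flow has a steady part, with any rotation law, and random downdrafts. The
$\alpha$ effect has mean and fluctuating parts in the convection zone, possibly
quenched, and a buoyancy part in the overshoot layer that vanishes for
$|\bm B|\le1$. The random electromotive force $\bm{\mathcal E}$ is optional; it
represents a source like that of \cite{schmitt}. All coefficients are smooth,
and the nonlinear and random terms vanish near the boundaries.

With $N$ random cells, (\ref{ind}) takes the form
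\begin{equation}
\dot X=\mathcal LX+f_0(X)+\sum_{i=1}^Nc_i\,\xi_i(t)f_i(X).
\label{abs}
\end{equation}
Here $c_i=1$ for a downdraft, and $c_i=C$ for a cell of $\alpha$ or
$\bm{\mathcal E}$, of which there is at least one. Deleting the buoyancy term
from $f_0$ gives the \emph{subthreshold equation}, which is exact until
$|\bm B|$ first exceeds 1 in the overshoot layer.

We use the following standard facts about semilinear parabolic equations
\cite{henry}. The operator $\mathcal L$ generates a compact analytic semigroup.
The phase space is its domain with the $H^2$ norm, in which point values of
$\bm B$ are continuous. Over a bounded time, bounded solutions depend smoothly
on the initial field and the amplitudes. They and their derivatives are
continuous in $\xi(\cdot)$ for the weak topology. Solutions bounded throughout
the past are smooth inside the shell. They are therefore Lipschitz in
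$\xi\in L^1$ and, when $\xi$ is a step function, of class $C^{1,1}$ in the jump
times. Everything below also holds for a discretisation on a finite grid.

Each $\xi_i$ is constant during the life of an eddy. It is then redrawn
independently from the density proportional to $(1-\xi^2)^{\kappa-1}$ on
$[-1,1]$, where $\kappa>0$; uniform amplitudes have $\kappa=1$. For the lifetime
$T$ put $\Phi(t)=-\ln\Prob(T\ge t)$. We consider two cases.

(F) All cells are renewed together at fixed intervals $h$.

(R) The cells are independent and have independent lifetimes with a common
density. The hazard rate $\Phi'$ is positive and nondecreasing on the range
$(0,t_{\max})$ of $T$, where $t_{\max}\le\infty$.

Case (R) includes exponential, uniform and truncated Gaussian lifetimes. In both
cases $\Phi$ is convex. Define
\begin{equation}
\nu=\lim_{t\to\infty}\frac{\Phi(t)}t,\qquad
\Theta(v)=\inf_{t>0}\frac{\Phi(t)+v}{t}.
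\label{theta}
\end{equation}
Thus $\nu$ is the supremum of the hazard rate, and $\nu=\infty$ in case (F). For
$v\ge0$ the function $\Theta$ is nonnegative, nondecreasing and concave. It
grows at most linearly and tends to $\nu$.

Throughout, $\epsilon=C-C^*\downarrow0$ and $L=\ln(1/\epsilon)$. The symbol
$\sim$ means that a ratio tends to 1. The letters $c$ and $K$ denote positive
constants, independent of $\epsilon$, that may change from line to line.

\section{Results}

\head{Exclusion of the power law.}
We begin with the full equation in case (F). Let $G(X,\xi)$ be the field after
$n$ intervals at $C=C^*>0$, where $\xi\in[-1,1]^{nN}$. Let $\Att$ be a compact
set mapped into itself for every $\xi$, such as the attractor just before it
widens. Only smoothness in $\xi$ is used in this part, so some of the $\xi_i$
may also be latitudes of downdrafts.

We measure the distance from $\Att$ by
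\[
d(X)=\min_{Y\in\Att}\|X-Y\|/w(Y),
\]
normally with $w=1$. Multiplicative noise has no effect at $X=0$, so we allow a
second choice. If $G(0,\cdot)=0$ and $\|G(Y,\xi)\|\ge c\|Y\|$ on $\Att$, we may
take $w(Y)=\|Y\|$ and omit the point $Y=0$. On a grid the second of these
conditions follows from the first.

Our hypothesis is that a small error can usually be reduced by adjusting the
eddies.

(S) There are $n$ and $\eta>0$ with the following property. For each $Y\in\Att$
and $r\ge1$, with probability at least $1-Kr^{-\eta}$, there is a linear map $Q$
such that, at $(Y,\xi)$,
\[
\|Q\|\le\frac r{w(Y)},\qquad
\|D_XG+D_\xi G\,Q\|\le\frac{w(G)}{4w(Y)} .
\]

For contracting dynamics, (S) holds with $w=1$ and $Q=0$. On a grid with
analytic nonlinearities it follows from a rank condition that allows chaos:
\emph{for each $Y$, the matrix $\mathsf M=D_\xi G/w(Y)$ is onto for at least one
$\xi$}. When $w=\|Y\|$, this is also required of the limits $Y\to0$ along rays.
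Indeed, the determinants $\det\mathsf{MM}^T$ then form a compact analytic family
of functions of $\xi$, none identically zero. Weierstrass preparation gives
$\Prob(\det\mathsf{MM}^T<\delta)\le K\delta^\eta$ uniformly, and we take
$Q=-\mathsf M^T(\mathsf{MM}^T)^{-1}D_XG/w(Y)$. The buoyancy term need not be
analytic if solutions starting in $\Att$ never pass the threshold. This use of
control and analyticity is borrowed from \cite{ogy,kns}.

\head{Theorem 1.}
\emph{Assume (F) and (S), and let $U$ be a neighbourhood of $\Att$. There are
$c,d_0>0$ such that, for small $\epsilon$, a solution starting with $d\le d_0$
and sampled at multiples of $nh$ stays in $U$ for a time $2e^{cL^2}$ with
probability at least $1/2$. In particular, the mean time before a burst out of
$U$ is at least $e^{cL^2}$.}

\pf
Put $u=\max\{d(X),K_1\epsilon\}$, with $K_1$ large, and choose $Y\in\Att$ with
$\|X-Y\|\le uw(Y)$. The next state is $G(X,\xi')$, where
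$|\xi'-\xi|\le K\epsilon$. Comparing it with $G(Y,\xi)\in\Att$ shows that the
next value of $u$ always satisfies $u'\le\Lambda u$, for a constant $\Lambda>1$.

Apply (S) with $r=u^{-1/3}$ and put $\tilde\xi=\xi-Q(X-Y)$, so that
$|\tilde\xi-\xi|\le u^{2/3}$. Let $\eta'=\min(\eta,2\kappa)/3$. Except with
probability $Ku^{\eta'}$, the map $Q$ exists and $\tilde\xi$ lies in the cube.
Then $G(Y,\tilde\xi)\in\Att$, and Taylor's formula gives
\[
\frac{\|G(X,\xi')-G(Y,\tilde\xi)\|}{w(G(Y,\tilde\xi))}
\le\frac u4+K\epsilon+Ku^{4/3}\le\frac u2
\]
for small $u$. When $w=\|Y\|$, we have used that the $\xi$--derivatives of $G$
are $O(\|Y\|)$.

Let $V(u)=\exp(-c_1\ln^2u)$ with $c_1=\eta'/(4\ln\Lambda)$. Then
$V(u/2)\le u^{2c_1\ln2}V(u)$ and $V(\Lambda u)\le u^{-\eta'/2}V(u)$. Hence, for
$u$ below a small constant $u_0$,
\begin{align*}
\langle V(u')\rangle
&\le V(K_1\epsilon)+V(u/2)+Ku^{\eta'}V(\Lambda u)\\
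&\le V(K_1\epsilon)+V(u).
\end{align*}
Take $u_0$ so small that $u\le u_0$ implies $X\in U$. By optional stopping, $u$
exceeds $u_0$ within $j$ steps with probability at most
$[V(d_0)+jV(K_1\epsilon)]/V(u_0)$. Choosing $V(d_0)\le V(u_0)/4$ and $c<c_1$
completes the proof.\eop

\head{The critical amplitude.}
To obtain an exact law we now take the end of a minimum to be the moment at
which the threshold is regained. We can then work with the subthreshold
equation. We assume that it has fading memory.

(A) There is a bounded open set $\mathcal U$ with the following properties,
uniformly for $C$ near $C^*$ and all $\xi(t)\in[-1,1]^N$. Solutions starting in
$\mathcal U$ lie in a fixed closed subset of it after a fixed time. Any two of
them satisfy $\|X(t)-Y(t)\|\le Ke^{-\mu t}\|X(0)-Y(0)\|$, with $\mu>0$.

From now on $\xi(s)$ is the noise at \emph{age} $s$, that is, a time $s$ before
the present. The admissible histories are all measurable functions into
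$[-1,1]^N$ in case (R). In case (F) they are those that are constant between the
ticks of a clock of period $h$ and any phase. They form a weakly compact set.

By (A), a history determines the present field $X_C[\xi]$. This field and its
$C$--derivative are continuous in $(C,\xi)$, being uniform limits of their
finite--time versions. Let $\ell$ range over the compact family of functionals
$\bm n\cdot\bm B(\bm r)$, with $|\bm n|=1$ and $\bm r$ in a meridional section
of the overshoot layer. The function
\[
M(C)=\max_{\ell,\xi}\ell(X_C[\xi])
\]
is nondecreasing, and $C^*>0$ is defined by $M(C^*)=1$. Write
$X[\xi]=X_{C^*}[\xi]$, let $\Att$ be the set of these fields, and put
\[
\Gamma(\ell,\xi)=1-\ell(X[\xi])\ge0 .
\]
A pair $(\ell^*,\xi^*)$ with $\Gamma=0$ is an \emph{extremal}. Let $\pi_s$ be
the derivative of $\ell^*(X[\xi^*])$ with respect to the field at age $s$. We
call the extremal \emph{regular} if it satisfies the conditions (B) below, which
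replace the mediating orbit of \cite{gory}.

(B1) The history $\xi^*$ has finitely many steps, and equals a constant
$\sigma\in\{\pm1\}^N$ at large ages.

Let $\Psi_t$ be the flow with $\xi\equiv\sigma$, let $X_\sigma$ be its steady
state, and let $J$ be the linearisation there.

(B2) $J$ has a simple real eigenvalue $-\lambda<0$, with the rest of the
spectrum strictly to its left. Its eigenvector $\varphi$ has
$\pi_s(\varphi)\ne0$ at large ages.

Choose the sign so that $\pi_s(\varphi)>0$, and normalise the left eigenvector
$\psi$ by $\psi(\varphi)=1$. Then $\pi_s/\pi_s(\varphi)\to\psi$. Along
$\Psi_tX$ the linearised equation differs from $J$ by $O(e^{-\mu t})$. Variation
of constants and Gronwall's inequality therefore show that
$e^{\lambda t}D\Psi_t(X)$ is bounded and converges uniformly on $\mathcal U$.
Consequently the isostable coordinate \cite{mmm}
\[
z(X)=\lim_{t\to\infty}e^{\lambda t}\psi(X_\sigma-\Psi_tX)
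\]
is of class $C^1$, with $z\circ\Psi_t=e^{-\lambda t}z$ and
$Dz(X_\sigma)=-\psi$.

(B3) We have $\sigma_i\psi(f_i(X_\sigma))>0$ for every $i$, and $z>0$ on
$\Att\setminus\{X_\sigma\}$.

In case (R) the non--strict inequalities follow from maximality, so (B3) only
excludes ties. The last condition is required only when $\nu<\infty$.

(B4) The components of $\xi^*$ take the values $\pm1$. They change sign $m\ge0$
times in all, at ages $s_j>0$ in cells $i_j$. Near the extremal, for some
$\delta_0>0$,
\begin{equation}
\Gamma\ge c\sum_{j=1}^m\int_{|s-s_j|<\delta_0}
|s-s_j|\,|\xi_{i_j}-\xi^*_{i_j}|\,ds .
\label{growth}
\end{equation}
This is a quadratic growth condition of the kind used for bang--bang controls
\cite{mo}.

\head{Distribution and scaling of the minima.}
Start a subthreshold spell anywhere in $\mathcal U$, with any state of the
eddies, and let $\tau$ be its length. We count it as a grand minimum if it
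outlasts the initial transient, which we take to mean $\tau>L^3$. We assume that
the probability of this stays bounded away from zero; for a stationary start it
tends to 1. Averages of $\tau$ are taken over grand minima. Nothing else is
assumed about the active phase.

\head{Theorem 2.}
\emph{Assume (F) or (R), assume (A), and let every extremal be regular. Then
$\tau/\langle\tau\rangle$ converges, in distribution and with all moments, to an
exponential variable of mean 1. If $\nu=\infty$, then}
\begin{equation}
\ln\langle\tau\rangle\sim\frac N\lambda\int_0^L\Theta(\kappa x)\,dx .
\label{law}
\end{equation}
\emph{If $\nu<\infty$, then $\ln\langle\tau\rangle\sim\gamma L$, with}
\begin{equation}
\gamma=\frac{N\nu}\lambda+(N+m)\kappa+\frac{\max(m-1,0)}2 .
\label{gamma}
\end{equation}
\emph{If there are several extremals, the one giving the smallest value is to be
used.}

\smallskip
The right side of (\ref{law}) grows faster than $L$, so a power law holds if and
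only if $\nu<\infty$. For fixed lifetimes $h$, or random ones with
$t_{\max}=h$, we have $\Theta(v)\sim v/h$ and
\begin{equation}
\ln\langle\tau\rangle\sim\frac{N\kappa}{2\lambda h}L^2 .
\label{fixed}
\end{equation}
For $\Phi(t)=(t/h)^k$ with $k>1$, the minimum in (\ref{theta}) is
$\Theta(v)=(k/h)[v/(k-1)]^{1-1/k}$, so that
\begin{equation}
\ln\langle\tau\rangle\sim\frac{Nk^2}{(2k-1)\lambda h}
\Big(\frac\kappa{k-1}\Big)^{1-1/k}L^{2-1/k}.
\label{weib}
\end{equation}
Every power of $L$ between 1 and 2 therefore occurs.

The proof uses three lemmas. The first reduces the nonlinear problem to the
weighted distance
\[
\Delta_S(\xi)=\sum_i\int_S^\infty e^{-\lambda s}y_i(s)\,ds,\qquad
y_i=|\xi_i-\sigma_i| .
\]

\head{Lemma 1.}
\emph{For a regular extremal and large fixed $S$:
(a) replacing any history by $\sigma$ beyond age $S$ changes $X[\xi]$ by at most
$K\Delta_S$;
(b) $\Gamma\ge c\Delta_S$ near the extremal;
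(c) $\partial_C\ell(X_C[\xi])\ge c$ near the extremal, for $C$ near $C^*$.}

\pf
Let $X_s\in\Att$ be the field at age $s$. Differentiating $\Psi_s(X_s)$ in $s$
and using $\sigma_i-\xi_i=\sigma_iy_i$ gives
\[
X_\sigma-X[\xi]=\sum_i\int_0^\infty
c_i\sigma_iy_i\,D\Psi_s(X_s)f_i(X_s)\,ds .
\]
Since $\|D\Psi_s\|\le Ke^{-\lambda s}$, it follows that
\begin{equation}
\|X_\sigma-X[\xi]\|\le K\Delta_0(\xi).
\label{norm}
\end{equation}
Applied to the part of the history older than $S$, this proves (a).

Put $a_i=-c_i\sigma_iDz\,f_i$. Differentiating $e^{-\lambda s}z(X_s)$ gives
\begin{equation}
z(X_0)=e^{-\lambda s}z(X_s)
+\sum_i\int_0^se^{-\lambda t}a_i(X_t)y_i\,dt .
\label{zid}
\end{equation}
By (B3) and compactness, all $a_i\ge c$ on the part of $\Att$ in a small open
ball about $X_\sigma$, and $z\ge c$ on the rest of $\Att$. Take for $s$ the
smallest age at which $X_s$ is outside the ball, or $s=\infty$ if there is none.
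As $\Delta_s\le Ke^{-\lambda s}$, we obtain $z(X[\xi])\ge c\Delta_0(\xi)$.

Now $z(X)=\psi(X_\sigma-X)+o(\|X_\sigma-X\|)$. Together with (\ref{norm}), this
gives
\begin{equation}
\psi'(X_\sigma-X[\xi])\ge c\Delta_0(\xi)
\label{cone}
\end{equation}
whenever $X[\xi]$ is close to $X_\sigma$ and the functional $\psi'$ is close to
$\psi$. Choose $S$ so large that $\pi_s/\pi_s(\varphi)$ is well within this
range for $s\ge S$.

Near the extremal, $X_S$ is close to $X_\sigma$. On the segment joining them,
the derivative of the present value of $\ell$ with respect to the field at age
$S$ is close to $\pi_S$. By (\ref{cone}), replacing $\xi$ by $\sigma$ beyond age
$S$ raises $\ell(X[\xi])$ by at least $c\Delta_S$. The new value is at most 1,
which proves (b). In case (F) we make the replacement at the renewal age in
$[S,S+h)$, so that it is admissible, and then increase $S$ by $h$.

Finally, at the extremal,
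\[
C\,\partial_C\ell^*(X_C[\xi^*])
={\sum_i}'\int_0^\infty C\,\xi_i^*\,\pi_s(f_i(X_s))\,ds ,
\]
where the sum omits the downdrafts. The ages up to a large renewal age
contribute a nonnegative amount, because shrinking their amplitudes is
admissible and cannot raise $\ell^*$. At greater ages the integrand is positive
by (B2) and (B3). Continuity gives (c).\eop

\smallskip
Define $I(L)=\lambda^{-1}\int_0^L\Theta(\kappa x)\,dx$ if $\nu=\infty$, and
$I(L)=(\kappa+\nu/\lambda)L$ otherwise. Concavity gives
$I((1+\delta)L)\le(1+\delta)^2I(L)$. Constant factors in $\epsilon$ therefore do
not affect $I$ to leading order.

A stationary renewal process has the same law when it is read backwards, so we
may list the eddies by increasing age. Since $\Phi$ is convex, the unexplored
part of a lifetime is stochastically no longer than $T$.

\head{Lemma 2.}
\emph{Consider one cell whose first eddy has an independent amplitude and a
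length stochastically at most $T$. Uniformly in the law of that length,}
\[
-\ln\Prob\Big(\int_0^\infty e^{-\lambda s}y\,ds\le\epsilon\Big)
\ge(1-o(1))\,I(L).
\]
\emph{If the first length has the law of $T$, the left side is $\sim I(L)$.}

\pf
The defect $y$ of an eddy satisfies $cx^\kappa\le\Prob(y\le x)\le Kx^\kappa$ for
$x\le1$. Put $r_1=L/\lambda$. For an eddy occupying the ages $[s,s+T]$, put
$r=r_1-s$. The event in question requires every eddy to satisfy
\begin{equation}
y\min(T,1)\le Ke^{-\lambda r}.
\label{ok}
\end{equation}
Fix $\delta\in(0,1)$. Let $W(r)=0$ for $r\le0$, and for $r>0$ let
\[
W(r)=(1-\delta)\times
\begin{cases}
\int_0^r\Theta((1-\delta)\kappa\lambda x)\,dx,&\nu=\infty,\\
(\kappa\lambda+\nu)r,&\nu<\infty.
\end{cases}
\]
With $v=(1-\delta)\kappa\lambda r$, we claim that
\begin{equation}
\langle e^{W(r)-W(r-T)}\rangle\le K_\delta\,e^v .
\label{mgf}
\end{equation}
For $\nu=\infty$ the exponent is at most $(1-\delta)\Theta(v)T$. By
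(\ref{theta}), $\Prob(T\ge t)\le e^{v-\Theta(v)t}$, which gives (\ref{mgf}) with
$K_\delta=1/\delta$. For $\nu<\infty$ the exponent is at most
$v+(1-\delta)\nu T$, and $e^{(1-\delta)\nu T}$ has finite mean.

Let $\chi$ be the indicator of (\ref{ok}). Treating $T\le r^{-2}$ and
$T>r^{-2}$ separately, we find for large $r$
\[
\langle\chi\,e^{W(r)-W(r-T)}\rangle
\le2\Prob(T\le r^{-2})+K_\delta r^{2\kappa}e^{-\delta\kappa\lambda r}.
\]
For $r$ above some $r_0(\delta)$, this is at most 1, and it is at most 3 for the
first eddy. Multiply these factors over successive eddies until $r\le r_0$. The
exponents telescope, and the product has mean at most 3. The probability is thus
at most $3e^{W(r_0)-W(r_1)}$. Since $W(r_1)\ge(1-\delta)^2I(L)$ and $\delta$ is
arbitrary, the first assertion follows.

For the converse with $\nu<\infty$, take a single eddy with $y\le\epsilon$ and
$T\ge r_1$. The integral is then at most $K\epsilon$. Since $\Phi(t)\le\nu t$,
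the probability is at least $c\epsilon^{\kappa+\nu/\lambda}$.

For $\nu=\infty$, require each eddy with $r>0$ to have
$y\le e^{-\lambda r}/r_1$. The integral is again at most $K\epsilon$. Each
requirement has probability at least $e^{-v(r)}$, where
$v(r)=\kappa\lambda r+\kappa\ln r_1+K$. Let $t_v\ge c$ be a minimiser in
(\ref{theta}) for $v=v(r)$, and require also that $T\ge t$, where
$t=\min(t_v,\delta r_1)$. The negative logarithm of the probability for this
eddy is at most
\[
v+\Phi(t)\le t\,[\Theta(v)+K/\delta].
\]
For $t=t_v$ this is the definition of $\Theta$. For $t<t_v$ it follows from
$v/t\le K/\delta$ and $\Phi(t)/t\le\Phi(t_v)/t_v\le\Theta(v)$.

The intervals $[r-t,r]$ do not overlap and have length at most $\delta r_1$.
Along every sequence of eddies that meets the requirements, these costs
therefore sum to at most
\[
\int_0^{(1+\delta)r_1}\!\Theta(v(r))\,dr+\frac{Kr_1}\delta
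\le(1+\delta+o(1))^2I(L).
\]
Successive conditioning gives the matching bound on the probability.\eop

\head{Lemma 3.}
\emph{Let $p$ be the probability that the stationary subthreshold solution
exceeds the threshold in a given time window, of length $h$ in case (F) and 1 in
case (R). Then $-\ln p$ has the asymptotics stated for $\ln\langle\tau\rangle$
in Theorem 2.}

\pf
By compactness, a pair with small $\Gamma$ lies in one of finitely many of the
neighbourhoods in Lemma 1 and (B4). A crossing implies $\Gamma\le K\epsilon$ for
some $\ell$. Conversely, by Lemma 1(c), $\Gamma\le c\epsilon$ implies a
crossing. It therefore suffices to treat one extremal.

\emph{Upper bound on $p$.} By Lemma 1(b), a crossing anywhere in the window
implies $\Delta_S\le K\epsilon$ for the history seen from the start of the
window. Lemma 2, applied to the $N$ independent cells, gives
$p\le e^{-(1-o(1))NI}$. This is the required bound unless $\nu<\infty$ and
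$m\ge1$.

In that case, move the crossing time to the nearest point of a grid of spacing
$\sqrt\epsilon$. The integrals in (\ref{growth}), with a smaller $\delta_0$,
remain $O(\epsilon)$. Indeed, ages within $2\sqrt\epsilon$ of $s_j$ contribute
$O(\epsilon)$, and elsewhere the weight changes by at most a factor 2. Fix one
of the $O(\epsilon^{-1/2})$ grid points, and take $S>\max_js_j+\delta_0$.

If cell $i_j$ has no renewal within a distance $x$ of $s_j$, its integral is at
least $x^2$. There must therefore be a renewal within $K\sqrt\epsilon$ of each
$s_j$. As the hazard rate is at most $\nu$, this has probability
$O(\epsilon^{m/2})$. For the same reason there are at most $L$ renewals up to
age $S$, except with the negligible probability $e^{-cL\ln L}$.

Condition on these renewal ages. For each $j$, some eddy of cell $i_j$ covers a
length $c/L$ of $[s_j-\delta_0,s_j-\delta_0/2]$. Its amplitude must be within
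$KL\epsilon$ of the extremal value. The renewals just found separate these $m$
eddies from each other and from the ages beyond $S$, to which Lemma 2 applies.
Hence
\[
p\le\epsilon^{-1/2+m/2+m\kappa+N(\kappa+\nu/\lambda)-o(1)}
=\epsilon^{\gamma-o(1)}.
\]

\emph{Lower bound for $\nu=\infty$.} In case (R), partition $[0,S]$ into pieces
shorter than $t_{\max}$ on which $\xi^*$ is constant. Require renewals within
$c\epsilon$ of the positive partition points and nowhere else up to the last of
them. In case (F), choose the time in the window at which the clock has the
phase of $\xi^*$, and let $S$ be a renewal age. In both cases, require the
finitely many amplitudes involved to be within $c\epsilon$ of those of $\xi^*$.
All this has probability at least $\epsilon^K$. By Lemma 2, the older eddies
give $\Delta_S\le c\epsilon$ with probability $e^{-(1+o(1))NI}$. Lemma 1(a) and
the Lipschitz dependence on $\xi$ then yield a crossing. Since $L=o(I)$, the
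bounds match.

\emph{Lower bound for $\nu<\infty$.} Require a renewal of cell $i_j$ within
$c\sqrt\epsilon$ of each $s_j$, and no other renewal up to age $L/\lambda+K$.
Require the $N+m$ amplitudes to be within $c\epsilon$ of the extremal ones. The
probability is at least $c\epsilon^{m/2+N\nu/\lambda+(N+m)\kappa}$. As a
function of the switching ages, $\Gamma$ is $C^{1,1}$ and has a minimum at
$(s_j)$, so it grows at most quadratically. With Lemma 1(a), this shows that a
crossing occurs. If $m\ge1$, the window contains $c\epsilon^{-1/2}$ disjoint
time translates of this event. In all cases $p\ge c\epsilon^\gamma$.\eop

\medskip\noindent\textit{Proof of Theorem 2.}
We use the block method of extreme value theory \cite{llr}, and continue the
subthreshold equation past any crossing. Put $R=L^3$ and $R'=L^4$. In case (F),
all windows below are rounded to the clock. Let $q(t)$ be the stationary
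probability of exceeding the threshold in a window of length $t$. By Lemma 3,
$e^{-KL^2}\le p\le\epsilon^c$. Also $p\le q(t)\le KL^4p$ for $R\le t\le R'$.

We first show that, for any initial field in $\mathcal U$ and any initial
eddies, a window of length $t$ inside $[R,2R']$ has crossing probability
\begin{equation}
q(t)+O(e^{-cR})=q(t)+o(p).
\label{forget}
\end{equation}
Two renewal processes with a common lifetime density can be coupled to coincide
after a time with an exponential tail, provided the lifetimes and the initial
delays have bounded exponential moments \cite{asm}. In case (F) a single renewal
suffices. We may thus couple the noise to a stationary copy so that they agree
after time $R/2$, except with probability $e^{-cR}$. By (A), the two values of
any $\ell$ then differ by at most $\delta=Ke^{-\mu R/2}$ in the window.

Let $b_C$ be the stationary maximum of $\ell(X)$ over $\ell$ and the window. It
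remains to show that $b_C$ is unlikely to be within $\delta$ of 1. Put
$C'=C+K_2\delta$ with $K_2$ large. By Lemma 1(c), $b_C>1-\delta$ implies
$b_{C'}>1+2\delta$. The laws of $C\xi$ and $C'\xi$ for one eddy differ by
$O(\delta^{\min(\kappa,1)})$ in total variation. The two forcings can therefore
be coupled to agree on $[0,2R']$, except with probability $e^{-cR}$. When they
agree, the two maxima differ by at most $\delta$, by (A). Thus
\begin{align*}
\Prob(b_C>1-\delta)&\le\Prob(b_{C'}>1+2\delta)\\
&\le\Prob(b_C>1+\delta)+e^{-cR},
\end{align*}
which proves (\ref{forget}).

Write $q=q(R')$. A window of length $R'$ contains about $L/2$ windows of length
$R$ separated by $R$. By (\ref{forget}), each has crossing probability at least
$q(R)/2$, conditionally on the earlier ones. Since $Lq(R)\to0$, it follows that
$q\ge cLq(R)$.

Now divide $[R,\infty)$ into blocks, each a gap of length $R$ followed by a
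window of length $R'$. A gap contains a crossing with probability $O(q/L)$. A
window contains one with probability $q(1+o(1))$, conditionally on everything
before its gap. The probability of surviving $j$ blocks, given $\tau>R$, is
therefore
\[
[1-q(1+o(1))]^j+O(jq/L),
\]
and it is also at most $(1-q/2)^j$. The first estimate shows that $q\tau/R'$
tends to an exponential variable of mean 1. The second gives convergence of all
moments. Hence $\langle\tau\rangle\sim R'/q$, and
$\ln\langle\tau\rangle=-\ln p+O(\ln L)$. Lemma 3 completes the proof.\eop

\head{Dynamos that satisfy the hypotheses.}
In the \emph{forced model}, the subthreshold equation has $f_0=0$, fixed sources
$f_i=e_i$, all $c_i=C$, and a stable $\mathcal L$, which may include a linear
mean $\alpha$ effect. Put $g_i(\ell,s)=\ell(e^{s\mathcal L}e_i)$. Then
$\ell(X_C[\xi])=C\sum_i\int_0^\infty g_i\xi_i\,ds$, so that in case (R)
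\begin{equation}
\frac1{C^*}=\max_\ell H(\ell),\qquad H=\sum_i\int_0^\infty|g_i|\,ds .
\label{cstar}
\end{equation}
In case (F), let $g_{ik}$ be the integral of $g_i$ over the $k$th renewal
interval. Then $H=\sum_{i,k}|g_{ik}|$, and the maximum is also taken over the
phase of the clock.

\head{Proposition.}
\emph{(a) In the forced model, let the leading eigenvalue of $\mathcal L$ be
simple and real, with $\ell^*(\varphi)\psi(e_i)\ne0$ for all $i$ and all
maximisers $\ell^*$. In case (R), suppose that the zeros of $g_i(\ell^*,\cdot)$
do not accumulate at $s=0$, which is automatic on a grid. Then (A) and
(B1)--(B3) hold. So does (B4), if the positive zeros are simple and $H$
decreases at least quadratically in $(\bm r,\bm n)$ away from its maxima.}

\emph{(b) In the forced model with (F), let the leading eigenvalues instead be a
simple pair $-\lambda\pm i\omega$, with $\omega h/\pi$ irrational and the same
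nonvanishing condition. Then the exponential limit and (\ref{fixed}) still
hold.}

\emph{(c) Let the only noise be a multiplicative, possibly quenched, $\alpha$
effect of type (F). Suppose that at $C=0$ the subthreshold equation has a stable
steady dynamo $X_w$ with a simple real leading eigenvalue. Suppose that
$\ell(\varphi)\psi(f_i(X_w))\ne0$ for all $i$ and all $\ell$ that maximise
$\ell(X_w)$. Then (A) and (B1)--(B3) hold whenever the threshold exceeds this
maximum by a sufficiently small amount.}

\pf
(a) Condition (A) holds on a large ball. We have
$g_i\sim\ell^*(\varphi)\psi(e_i)e^{-\lambda s}$ as $s\to\infty$, and $g_i$ is
analytic for $s>0$. An extremal history equals the sign of $g_i$, or of
$g_{ik}$, wherever this is nonzero. This gives (B1) and (B2), with
$\sigma_i=\mathrm{sgn}\,\psi(e_i)$. Here $a_i=C^*|\psi(e_i)|$, so (\ref{zid})
gives (B3). In case (R),
\[
\frac\Gamma{C^*}=H(\ell^*)-H(\ell)
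+\sum_i\int_0^\infty|g_i|\,|\xi_i-\mathrm{sgn}\,g_i|\,ds .
\]
If $(\bm r,\bm n)$ is at a distance $x$ from the maximiser, the simple zeros
move by $O(x)$. The sum in (\ref{growth}) is therefore at most $K$ times the
last sum, plus $Kx^2$. Since $H(\ell^*)-H(\ell)\ge cx^2$, (B4) follows.

(b) Put $y_{ik}=|\xi_{ik}-\mathrm{sgn}\,g_{ik}|$. Then
$\Gamma\ge C^*\sum|g_{ik}|y_{ik}$, with equality at a maximiser of $H$. Near a
maximiser,
\[
g_{ik}=e^{-\lambda hk}[A_i\cos(\omega hk+\theta_i)+o(1)],\qquad A_i\ge c .
\]
Requiring $y_{ik}\le c\epsilon e^{\lambda hk}/L$ for $k\le L/(\lambda h)+K$
produces a crossing. This gives $-\ln p\le(1+o(1))N\kappa L^2/(2\lambda h)$.

Conversely, a crossing implies $|g_{ik}|y_{ik}\le K\epsilon$ for all $i,k$, at
one of the $\epsilon^{-K}$ points of an $\epsilon$--net in $\ell$ and time. By
equidistribution, $|g_{ik}|\ge c_\delta e^{-\lambda hk}$ for all but a fraction
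$\delta$ of the $k\le L/(\lambda h)$, uniformly in $\theta_i$. Multiplying the
probabilities and letting $\delta\to0$ gives the matching bound. The proof of
Theorem 2 needs only this estimate of $p$, condition (A), and Lemma 1(c), which
here follows from linearity in $C$.

(c) For small $C$, (A) holds on a small ball about $X_w$. Over a long fixed
time, the adjoint linearised flow at $X_w$ maps a narrow cone about $\psi$
strictly into itself. With the appropriate sign of $\psi$, it also maps each
nearly maximising $\ell$ into that cone. Both properties persist along all
solutions in $\Att$ when $C$ is small.

Put $\sigma_i=\mathrm{sgn}\,\psi(f_i(X_w))$. For every history, $\ell(X_C[\xi])$
is then strictly increasing in $\sigma_i\xi_i(s)$ at all large ages. Hence
$M(C)>M(0)$, so $C^*$ is small when the threshold is close to $M(0)$. Every
extremal equals $\sigma$ at large ages, which is (B1). The simple eigenvalue
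persists and $\pi_s$ stays in the cone, which gives (B2). The identity
$Dz(X)=e^{\lambda t}Dz(\Psi_tX)D\Psi_t(X)$, for large $t$, shows that $-Dz$ lies
in the cone. Thus $a_i>0$ on $\Att$, and (\ref{zid}) gives (B3).\eop

\section{Discussion}

Under the stated hypotheses, the exponential distribution reported in \cite{co}
is a theorem, and the fit (\ref{fit}) is replaced by the laws (\ref{law}) and
(\ref{gamma}), which contain no adjustable constant. Theorem 2 applies to
weak--field states in which all solutions converge to one another. Exponential
durations, even together with a power law, are therefore not by themselves
evidence of a chaotic crisis. Where a power law holds, its exponent counts
cells and sign changes and compares two time scales. It does not measure the
dimension of an attractor.

These results also restrict the meaning of the value $2.19$. For bounded
amplitudes renewed at fixed intervals, Theorem 1 excludes any finite limiting
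exponent whenever (S) holds. For uniform amplitudes with exponential lifetimes,
(\ref{gamma}) gives $\gamma>N$. For Gaussian amplitudes there is no positive
$C^*$ at all, because the noise laws for different $C>0$ are equivalent over any
finite time. None of this prevents a power law from fitting a limited range of
$C$.

We have not checked the hypotheses for the particular parameters and noise of
\cite{oss,co}. Theorem 1 concerns full bursts and allows chaos, but it is a
lower bound. Theorem 2 is sharp to leading order in $\ln\langle\tau\rangle$, but
it needs fading memory, and it concerns the return of the buoyancy instability,
which need not launch a full cycle. The sharp constant for a chaotic weak--field
state remains open.

\begin{thebibliography}{99}
\bibitem{usoskin} I. G. Usoskin, S. K. Solanki and G. A. Kovaltsov,
A\&A {\bf 471}, 301 (2007).
\bibitem{schmitt} D. Schmitt, M. Sch\"ussler and A. Ferriz-Mas,
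A\&A {\bf 311}, L1 (1996).
\bibitem{oss} M. A. J. H. Ossendrijver, A\&A {\bf 359}, 364 (2000).
\bibitem{co} E. Covas and M. Ossendrijver, \emph{Crisis--induced intermittency
due to attractor--widening in a buoyancy--driven solar dynamo}, arXiv preprint
(July 2001).
\bibitem{gory} C. Grebogi, E. Ott, F. Romeiras and J. A. Yorke,
Phys. Rev. A {\bf 36}, 5365 (1987).
\bibitem{later} B. B. Karak and A. R. Choudhuri, arXiv:1306.5438;
P. J. K\"apyl\"a, arXiv:2610.16314.
\bibitem{yu} J. Yu and L. S. Wang, arXiv:2608.02933.
\bibitem{rgm} C. S. Rodrigues, C. Grebogi and A. P. S. de Moura,
arXiv:1004.3125.
\bibitem{zh} H. Zmarrou and A. J. Homburg,
Ergodic Theory Dynam. Systems {\bf 27}, 1651 (2007).
\bibitem{op} S. Olmi and A. Politi, \emph{Crisis in time--dependent dynamical
systems}, arXiv:2503.13152.
\bibitem{dll} T. Dunker, M. A. Lifshits and W. Linde,
Progr. Probab. {\bf 43}, 59 (1998).
\bibitem{tey} W. H. Tey, G. Olic\'on-M\'endez, J. S. W. Lamb and K. Aihara,
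arXiv:2510.15057.
\bibitem{renewal} M. Gu\'eneau, S. N. Majumdar and G. Schehr, arXiv:2602.08436;
see also \emph{Singularities, edges and tails of the stationary density of
systems driven by heavy--tailed intermittent forcing}, arXiv:2612.26676.
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations} (Springer, 1981), Chaps. 3 and 7.
\bibitem{ogy} E. Ott, C. Grebogi and J. A. Yorke,
Phys. Rev. Lett. {\bf 64}, 1196 (1990).
\bibitem{kns} S. Kuksin, V. Nersesyan and A. Shirikyan,
Geom. Funct. Anal. {\bf 30}, 126 (2020).
\bibitem{mmm} A. Mauroy, I. Mezi\'c and J. Moehlis,
Physica D {\bf 261}, 19 (2013).
\bibitem{mo} A. A. Milyutin and N. P. Osmolovskii, \emph{Calculus of Variations
and Optimal Control} (AMS, 1998).
\bibitem{llr} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and
Related Properties of Random Sequences and Processes} (Springer, 1983).
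\bibitem{asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed.
(Springer, 2003), Chap. VII.
\end{thebibliography}
\end{document}
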